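\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dc}{d_{\mathcal C}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the dimension-free\\ multivariate Berry--Esseen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ling's theorem that the constant in the multivariate Berry--Esseen inequality does not depend on the dimension. If independent centered vectors $X_1,\ldots,X_n\in\R^d$ have total covariance $I_d$, then their sum and a standard Gaussian vector assign to each convex set probabilities that differ by at most $600\sum_i\E|X_i|^3$. After symmetrization, we couple each half of a Rademacher sum with a Gaussian vector and measure both coupling errors with one ellipsoid. The argument needs no induction, truncation, Stein equation, or sharp Gaussian perimeter bound.
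\end{abstract}

\section{Introduction}

A multivariate Berry--Esseen inequality compares the probability that a sum of independent vectors falls in a convex set with the corresponding Gaussian probability. It was recently shown that the third moments of the summands control this difference with no loss in the dimension. The purpose of this paper is to give a simpler proof.

Throughout, $X_1,\ldots,X_n$ are independent random vectors in $\R^d$ with
\begin{equation}
\label{eq.normalization}
\E X_i=0,\qquad
\sum_{i=1}^n\operatorname{Cov}(X_i)=I_d,\qquad
\beta:=\sum_{i=1}^n\E|X_i|^3<\infty,
\end{equation}
where $|\cdot|$ is the Euclidean norm. Their sum is denoted by $S$, and $Z$ has law $N(0,I_d)$. The convex distance between two random vectors is
$$
\dc(U,V):=\sup\bigl\{|\P(U\in C)-\P(V\in C)|:
C\subseteq\R^d\text{ convex and Borel}\bigr\}.
$$

\begin{theorem}[Independent summands]
\label{thm.main}
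For all $n,d\ge1$, condition \eqref{eq.normalization} implies
$$
\dc(S,Z)\le600\,\beta.
$$
\end{theorem}

Applying the theorem to the vectors $X_i/\sqrt n$ gives the classical form.

\begin{corollary}[Identically distributed summands]
If $X_1,\ldots,X_n$ are i.i.d.\ and centered with covariance $I_d$, then
$$
\dc\Bigl(\frac1{\sqrt n}\sum_{i=1}^nX_i,\,Z\Bigr)
\le\frac{600\,\E|X_1|^3}{\sqrt n}.
$$
\end{corollary}

\subsection{Background and related work}

The case $d=1$ is due to Berry \cite{Berry} and Esseen \cite{Esseen}. In higher dimensions, Nagaev \cite{Nagaev} and G\"otze \cite{Gotze} proved bounds of order $d\beta$. Bentkus \cite{Bentkus03,Bentkus05} reached the order $d^{1/4}\beta$, and Rai\v c \cite{Raic} gave the explicit bound $(42d^{1/4}+16)\beta$. The factor $d^{1/4}$ is the order of the largest Gaussian perimeter of a convex set \cite{Ball,Nazarov}, and Bentkus asked whether it is needed.

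Two proofs that it is not needed have appeared. Ling \cite{Ling} proved Theorem~\ref{thm.main} with the constant $980$. That proof combines Stein's method and induction with a multiscale decomposition of $\R^d$ and two resampling identities. Zhilova \cite{Zhilova} obtained a constant below $49.7$ as a consequence of a sharp fourth-moment theorem. She reduces the problem to Rademacher sums by swapping summands with independent copies, and then treats the two signs of the error separately. For one sign she couples two blocks with Gaussian vectors, using the Wasserstein bound of Fang, Su, Wang and Wang \cite{FSWW}, and controls the error of each block with the Gaussian vector of the other. For the other sign she uses adapted smoothing, a density comparison, and a perimeter estimate. A truncation argument then passes from fourth to third moments.

Our proof is closest to Zhilova's. The reduction by swaps, the Taylor expansion that follows it, and the use of one block to control the other all appear in \cite{Zhilova}. Randomly chosen covariance blocks and direction-dependent widths appear in both \cite{Ling} and \cite{Zhilova}. We add two observations.

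First, a normalized Rademacher sum $\sum_i\eps_ia_i$ can be coupled with a Gaussian vector so that the difference is $\sum_i\xi_ia_i$, with \emph{each coefficient} $\xi_i$ of order $|a_i|^2$ in $L^2$. The difference therefore lies in a random multiple of a fixed ellipsoid, and enlarging a convex set by this multiple typically adds Gaussian measure of order $\sum_i|a_i|^3$. This gives third moments directly. Second, the multiples of one ellipsoid are nested, so the total error of two blocks is controlled by the larger of the two. This handles both signs at once. Our constant is weaker than Zhilova's, and we do not recover her fourth-moment theorem.

The coupling itself is F\"ollmer's \cite{Follmer,Lehec}, written in the filtering form familiar from stochastic localization \cite{EM}. Related couplings and score estimates were used for central limit theorems in Wasserstein distance in \cite{Bonis,EMZ,FK}. We prove every estimate that we use. From stochastic calculus we need only integration by parts, the Cameron--Martin formula, and L\'evy's characterization of Brownian motion \cite{RY}.

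\subsection{Organization of the paper}

Section~\ref{sec.blocks} symmetrizes the summands and divides them into two blocks. Section~\ref{sec.gaussian} contains two elementary Gaussian estimates. Section~\ref{sec.coupling} constructs the coupling and settles the case of Rademacher sums. Theorem~\ref{thm.main} is deduced in Section~\ref{sec.main}.

\subsection{Notation}

The symbols $\eps_i$ and $g_i$ stand for uniform random signs and standard normal variables. They are independent of one another and of the summands and their copies. We use $\succeq$ for the positive semidefinite order and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $\sigma$ is always a positive number. For $C,K\subseteq\R^d$, the Minkowski sum is $C+K$, and $C\ominus K:=\{x:x+K\subseteq C\}$. Gaussian vectors may have nonzero mean. Compact convex sets suffice in the definition of $\dc$, because Borel probability measures are inner regular and the convex hull of a compact set is compact.

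\section{Symmetrization and covariance blocks}
\label{sec.blocks}

Here we write $S$ as a mixture of shifted Rademacher sums, and split the indices so that both halves are likely to have nondegenerate conditional covariance.

Write $\Sigma_i:=\operatorname{Cov}(X_i)$ and $b_i:=\E|X_i|^3$. Take an independent copy $(\widehat X_i)$ of the sequence $(X_i)$, and define
$$
M_i:=\frac{X_i+\widehat X_i}2,\qquad
D_i:=\frac{X_i-\widehat X_i}2,\qquad
U_i:=M_i+g_iD_i.
$$
The vector $M_i+\eps_iD_i$ equals $X_i$ or $\widehat X_i$ according to the value of $\eps_i$. Hence
\begin{equation}
\label{eq.swap}
S\overset{d}{=}\sum_iM_i+\sum_i\eps_iD_i.
\end{equation}
Since $\E M_iM_i^\top=\E D_iD_i^\top=\Sigma_i/2$, the vectors $U_i$ are independent and centered with covariances $\Sigma_i$. Moreover, $U_i=\frac{1+g_i}2X_i+\frac{1-g_i}2\widehat X_i$, and the absolute values of these two coefficients add up to $\max\{1,|g_i|\}$. Minkowski's inequality, applied to $D_i$ and conditionally on $g_i$ to $U_i$, gives
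\begin{equation}
\label{eq.moments}
\E|D_i|^3\le b_i,\qquad
\E|U_i|^3\le(1+\E|g_i|^3)\,b_i\le3b_i.
\end{equation}

\begin{lemma}[Two Blocks]
\label{lem.blocks}
The indices can be split into deterministic sets $J_1,J_2$ for which the random matrices $V_k:=\sum_{i\in J_k}D_iD_i^\top$ satisfy
$$
\P\bigl(V_1\succeq\tfrac4{25}I_d\text{ and }V_2\succeq\tfrac4{25}I_d\bigr)\ge1-75\beta.
$$
\end{lemma}

\begin{proof}
Place each index in $J_1$ or $J_2$ by an independent fair coin. Fix $k$ and put $A_i:=\mathbf1_{\{i\in J_k\}}D_iD_i^\top$, so that $V_k=\sum_iA_i$ and $\E V_k=I_d/4$. We use the standard symmetrization proof of an inequality of von Bahr--Esseen type. If $(A_i')$ is an independent copy of $(A_i)$, two applications of Jensen's inequality give
$$
\E\|V_k-\tfrac14I_d\|_{\HS}^{3/2}
\le\E\Bigl\|\sum_i\eps_i(A_i-A_i')\Bigr\|_{\HS}^{3/2}
\le\E\Bigl(\sum_i\|A_i-A_i'\|_{\HS}^2\Bigr)^{3/4}.
$$
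As $A_i,A_i'\succeq0$, we have $\|A_i-A_i'\|_{\HS}^2\le\|A_i\|_{\HS}^2+\|A_i'\|_{\HS}^2$. By subadditivity of $x\mapsto x^{3/4}$, the right side above is at most
$$
2\sum_i\E\|A_i\|_{\HS}^{3/2}=\sum_i\E|D_i|^3\le\beta.
$$
If $V_k\not\succeq\frac4{25}I_d$, then $\|V_k-\frac14I_d\|_{\HS}>\frac9{100}$. By Markov's inequality, this happens for some $k$ with probability at most $2(100/9)^{3/2}\beta\le75\beta$. Some outcome of the coins does at least as well as the average.
\end{proof}

\section{Ellipsoidal shells and Gaussian replacement}
\label{sec.gaussian}

Enlarging a convex set by a segment adds Gaussian measure of at most the order of its length, in any dimension. The first lemma extends this to ellipsoids, by a finite version of the classical fact that an ellipsoid is a limit of sums of segments. The second lemma is Lindeberg's replacement argument.

\begin{lemma}[Ellipsoidal Shells]
\label{lem.shell}
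Given $v_1,\ldots,v_m\in\R^d$, let $\mathcal E:=\{\sum_it_iv_i:\sum_it_i^2\le1\}$. Let $G$ be Gaussian with covariance at least $\sigma^2I_d$. For compact convex $C$ and $r\ge0$, each of the sets $(C+r\mathcal E)\setminus C$ and $C\setminus(C\ominus r\mathcal E)$ contains $G$ with probability at most
$$
\sqrt{\frac6\pi}\,\frac r\sigma\Bigl(\sum_i|v_i|^2\Bigr)^{1/2}.
$$
\end{lemma}

\begin{proof}
First let $K=[-u,u]$ with $u\ne0$. By convexity, a line parallel to $u$ meets each of $(C+K)\setminus C$ and $C\setminus(C\ominus K)$ in a set of length at most $2|u|$. Write $G=G'+\sigma g\,u/|u|$, with $g$ standard normal and independent of $G'$. Conditioning on $G'$ shows that each set has probability at most $\sqrt{2/\pi}\,|u|/\sigma$.

Next let $K=\sum_\ell[-u_\ell,u_\ell]$ be a finite sum of segments. Add or remove them one at a time, using $C\ominus(K_1+K_2)=(C\ominus K_1)\ominus K_2$. All intermediate sets are compact and convex, possibly empty, so each of the two probabilities is at most $\sqrt{2/\pi}\,\sigma^{-1}\sum_\ell|u_\ell|$.

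By scaling the $v_i$, we may take $r=1$. Let $K$ be the sum of the segments $[-u_\eta,u_\eta]$, where
$$
u_\eta:=\sqrt3\,2^{-m}\sum_i\eta_iv_i,\qquad\eta\in\{-1,1\}^m.
$$
Then $\sum_\eta|u_\eta|=\sqrt3\,\E|\sum_i\eps_iv_i|\le\sqrt3\,(\sum_i|v_i|^2)^{1/2}$, and it remains to check that $\mathcal E\subseteq K$. Fix $x\in\R^d$ and put $R:=\sum_i\eps_i\langle v_i,x\rangle$. The support functions of $\mathcal E$ and $K$ at $x$ are $(\E R^2)^{1/2}$ and $\sqrt3\,\E|R|$. The first is at most the second, because H\"older's inequality gives $(\E R^2)^3\le(\E|R|)^2\,\E R^4$ and $\E R^4\le3(\E R^2)^2$.
\end{proof}

\begin{lemma}[Gaussian Replacement]
\label{lem.lindeberg}
Let $Q_1,\ldots,Q_m$ be independent centered vectors with finite third moments, and let $H$ be centered Gaussian with the covariance of their sum. If $G$ is Gaussian with covariance at least $\sigma^2I_d$ and is independent of these vectors, then
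$$
\dc\Bigl(G+\sum_iQ_i,\,G+H\Bigr)\le\sigma^{-3}\sum_i\E|Q_i|^3.
$$
\end{lemma}

\begin{proof}
Fix $C$ and put $f(x):=\P(x+G\in C)$. Write $G=G'+\sigma Z$ with $G'$ and $Z$ independent. The polynomial $p:=\langle u,Z\rangle^3-3|u|^2\langle u,Z\rangle$ has mean zero and variance $6|u|^6$. Differentiating the density of $Z$ therefore gives
$$
|\partial_u^3f(x)|
=\sigma^{-3}\bigl|\E\bigl[(\mathbf1_C(x+G)-\tfrac12)\,p\bigr]\bigr|
\le\tfrac{\sqrt6}2\,\sigma^{-3}|u|^3.
$$
Replace the $Q_i$ one at a time by independent centered Gaussian vectors $Q_i'$ with the same covariances. These satisfy $\E|Q_i'|^4\le3(\E|Q_i|^2)^2$, and hence $\E|Q_i'|^3\le3\E|Q_i|^3$. The Taylor terms of order at most two cancel, so the $i$th replacement changes the expectation of $f$ by at most
$$
\tfrac{\sqrt6}{12}\,\sigma^{-3}\bigl(\E|Q_i|^3+\E|Q_i'|^3\bigr)
\le\sigma^{-3}\E|Q_i|^3.\qedhere
$$
\end{proof}

\section{Gaussian coupling of Rademacher sums}
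\label{sec.coupling}

The vectors $a_i$ in this section are deterministic. We first couple one Rademacher sum with a Gaussian vector, and then combine two such couplings through Lemma~\ref{lem.shell}.

\subsection{The coefficients of the coupling error}

\begin{lemma}[Coupling Coefficients]
\label{lem.coupling}
Let $a_1,\ldots,a_m$ be nonzero vectors with $V:=\sum_ia_ia_i^\top\succeq\sigma^2I_d$. One can construct $W:=\sum_i\eps_ia_i$, a vector $G\sim N(0,V)$, and real random variables $\xi_i$ on a common probability space so that
$$
W-G=\sum_i\xi_ia_i,\qquad
(\E\xi_i^2)^{1/2}\le9\sigma^{-2}|a_i|^2\quad\text{for every }i.
$$
\end{lemma}

\begin{proof}
It suffices to treat $V=I_d$ and $\sigma=1$. In general, apply that case to the vectors $V^{-1/2}a_i$, whose lengths are at most $|a_i|/\sigma$, and multiply the resulting identity by $V^{1/2}$.

\emph{Construction.} Let $B$ be a standard Brownian motion in $\R^d$, independent of the signs. Put $Y_t:=tW+B_t$ and $\mathcal F_t:=\sigma(Y_s:s\le t)$. By the Cameron--Martin formula, the path $(sw+B_s)_{s\le t}$ has density $\exp(\langle w,\omega_t\rangle-t|w|^2/2)$ with respect to Wiener measure. Bayes' rule thus gives, for $\eta\in\{-1,1\}^m$,
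\begin{equation}
\label{eq.bayes}
\P(\eps=\eta\mid\mathcal F_t)\ \propto\
\exp\Bigl(\Bigl\langle\sum_i\eta_ia_i,Y_t\Bigr\rangle
-\frac t2\Bigl|\sum_i\eta_ia_i\Bigr|^2\Bigr).
\end{equation}
In particular, conditional expectations of $\eps_i$, $W$ and $B_t=Y_t-tW$ given $\mathcal F_t$ have versions that are continuous in $t$. The adapted process
$$
N_t:=Y_t-\int_0^t\E[W\mid\mathcal F_s]\,ds
=B_t+\int_0^t\bigl(W-\E[W\mid\mathcal F_s]\bigr)\,ds
$$
is a continuous $(\mathcal F_t)$-martingale starting at zero, with quadratic covariation $tI_d$. By L\'evy's characterization, it is a standard Brownian motion. Since $(1+t)W-Y_t=W-B_t$, integration by parts gives
$$
\frac{Y_T}{1+T}
=\int_0^T\frac{dN_t}{1+t}
+\int_0^T\frac{\E[W-B_t\mid\mathcal F_t]}{(1+t)^2}\,dt.
$$
As $T\to\infty$, the left side tends to $W$ in $L^2$. The first integral tends to a centered Gaussian vector $G$ with covariance $\int_0^\infty(1+t)^{-2}\,dt\cdot I_d=I_d$. Because $V=I_d$, we have $W-B_t=\sum_i(\eps_i-\langle a_i,B_t\rangle)a_i$. Hence $W-G=\sum_i\xi_ia_i$, where
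$$
\xi_i:=\int_0^\infty\frac{\phi_i(t)}{(1+t)^2}\,dt,\qquad
\phi_i(t):=\E\bigl[\eps_i-\langle a_i,B_t\rangle\bigm|\mathcal F_t\bigr].
$$
These integrals converge in $L^2$ by the estimate that follows.

\emph{Estimate.} Fix $i$ and $t$, and put $\tau:=t|a_i|^2$. We claim that
\begin{equation}
\label{eq.drift}
\E\phi_i(t)^2\le
\begin{cases}
8\tau^3,&\tau\le1/2,\\
3\tau,&\tau\ge1/2.
\end{cases}
\end{equation}
The second case holds because $\E(\eps_i-\langle a_i,B_t\rangle)^2=1+\tau$. For the first, let $\mathcal G$ be generated by $\mathcal F_t$ and all the signs other than $\eps_i$. The variable
$$
y:=\Bigl\langle a_i,\,Y_t-t\sum_{j\ne i}\eps_ja_j\Bigr\rangle
=\tau\eps_i+\langle a_i,B_t\rangle
$$
is $\mathcal G$-measurable. By \eqref{eq.bayes}, the values $\eps_i=\pm1$ have conditional probabilities proportional to $e^{\pm y}$ given $\mathcal G$, so $\E[\eps_i\mid\mathcal G]=\tanh y$. As $\eps_i-\langle a_i,B_t\rangle=(1+\tau)\eps_i-y$, we get
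$$
\E\bigl[\eps_i-\langle a_i,B_t\rangle\bigm|\mathcal G\bigr]
=\tau\tanh y-(y-\tanh y).
$$
Both $\tau\tanh y$ and $y-\tanh y$ have the sign of $y$, and their absolute values are at most $\tau|y|$ and $|y|^3/3$. Since $\mathcal F_t\subseteq\mathcal G$, Jensen's inequality yields $\E\phi_i(t)^2\le\tau^2\E y^2+\E y^6/9$. For $\tau\le1/2$,
$$
\E y^2=\tau(1+\tau)\le\tfrac32\tau,\qquad
\E y^6=\tau^3(15+45\tau+15\tau^2+\tau^3)\le45\tau^3,
$$
which proves \eqref{eq.drift}.

Finally, use Minkowski's inequality, the bound $(1+t)^{-2}\le t^{-2}$, and the substitution $\tau=t|a_i|^2$:
$$
(\E\xi_i^2)^{1/2}
\le|a_i|^2\left(\int_0^{1/2}\frac{\sqrt{8\tau^3}}{\tau^2}\,d\tau
+\int_{1/2}^\infty\frac{\sqrt{3\tau}}{\tau^2}\,d\tau\right)
=(4+2\sqrt6)|a_i|^2\le9|a_i|^2.\qedhere
$$
\end{proof}

\subsection{Two independent couplings}

The coupling error depends on $G$, so a single coupling does not allow us to apply Lemma~\ref{lem.shell}. With two blocks, each error is independent of the Gaussian vector of the other block.

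\begin{proposition}[Rademacher Sums]
\label{prop.rademacher}
Suppose that $a_1,\ldots,a_n\in\R^d$ and a partition $J_1,J_2$ of the indices satisfy $\sum_{i\in J_k}a_ia_i^\top\succeq\sigma^2I_d$ for $k=1,2$. Then
$$
\dc\Bigl(\sum_i\eps_ia_i,\,\sum_ig_ia_i\Bigr)\le25\,\sigma^{-3}\sum_i|a_i|^3.
$$
\end{proposition}

\begin{proof}
Discard the zero vectors and put $\alpha:=\sum_i|a_i|^3$. Apply Lemma~\ref{lem.coupling} to the two blocks independently, obtaining $(W_k,G_k,(\xi_i)_{i\in J_k})$ for $k=1,2$. Then $W:=W_1+W_2$ and $G:=G_1+G_2$ have the two laws in the statement.

Let $\mathcal E$ be the ellipsoid of Lemma~\ref{lem.shell} for the vectors $v_i:=|a_i|^{1/2}a_i$, which satisfy $\sum_i|v_i|^2=\alpha$. Define
$$
r_k:=\Bigl(2\sum_{i\in J_k}\frac{\xi_i^2}{|a_i|}\Bigr)^{1/2}.
$$
Lemma~\ref{lem.coupling} gives $\E(r_1^2+r_2^2)\le162\,\sigma^{-4}\alpha$, so $\E r_1+\E r_2\le18\sigma^{-2}\sqrt\alpha$. In the expansion $W-G=\sum_i\xi_i|a_i|^{-1/2}v_i$, the squares of the coefficients add up to $(r_1^2+r_2^2)/2$. Therefore
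$$
W-G\in\max\{r_1,r_2\}\,\mathcal E.
$$
Since $\mathcal E$ is symmetric, every compact convex $C$ satisfies
$$
\begin{aligned}
\{W\in C,\ G\notin C\}&\subseteq\bigcup_{k=1}^2\{G\in(C+r_k\mathcal E)\setminus C\},\\
\{G\in C,\ W\notin C\}&\subseteq\bigcup_{k=1}^2\{G\in C\setminus(C\ominus r_k\mathcal E)\}.
\end{aligned}
$$
To bound the $k$th event in either union, condition on the coupling of block $k$. This fixes $r_k$ and $G_k$, while $G=G_k+G_{3-k}$ remains Gaussian with covariance at least $\sigma^2I_d$. By Lemma~\ref{lem.shell}, each union has probability at most
$$
\sqrt{\frac6\pi}\,\frac{\sqrt\alpha}\sigma\,(\E r_1+\E r_2)
\le18\sqrt{\frac6\pi}\,\sigma^{-3}\alpha
\le25\,\sigma^{-3}\alpha.
$$
This bounds both $\P(W\in C)-\P(G\in C)$ and its negative.
\end{proof}

\section{Proof of the main theorem}
\label{sec.main}

Proposition~\ref{prop.rademacher} turns the signs in \eqref{eq.swap} into Gaussian variables. The Gaussian components created in this way allow us to replace each block by Lemma~\ref{lem.lindeberg}.

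\begin{proof}[Proof of Theorem~\ref{thm.main}]
As $\dc\le1$, we may assume $\beta\le1/600$. Put $\sigma:=2/5$ and take $J_1,J_2,V_1,V_2$ from Lemma~\ref{lem.blocks}. For $k=1,2$, let $T_k:=\sum_{i\in J_k}U_i$. Let $Z_1,Z_2$ be centered Gaussian vectors with covariances $\sum_{i\in J_k}\Sigma_i$, independent of each other and of everything else. Then $Z_1+Z_2$ has the law of $Z$.

Condition on all the pairs $(X_i,\widehat X_i)$, which fixes the $M_i$ and $D_i$. When $V_1,V_2\succeq\sigma^2I_d$, apply Proposition~\ref{prop.rademacher} with $a_i=D_i$. Otherwise bound the difference of conditional probabilities by $1$. Averaging and using \eqref{eq.swap} and \eqref{eq.moments}, we obtain
\begin{equation}
\label{eq.first}
\dc(S,\,T_1+T_2)\le25\sigma^{-3}\beta+75\beta.
\end{equation}

Next condition only on the pairs with $i\in J_1$. Then $T_1$ is Gaussian with covariance $V_1$. The vectors $(U_i)_{i\in J_2}$ keep their joint law and remain independent of $T_1$. Lemma~\ref{lem.lindeberg} applies when $V_1\succeq\sigma^2I_d$, and \eqref{eq.moments} gives
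\begin{equation}
\label{eq.second}
\dc(T_1+T_2,\,T_1+Z_2)\le3\sigma^{-3}\sum_{i\in J_2}b_i+75\beta.
\end{equation}

Finally, $V_2\succeq0$ always, and $V_2\succeq\sigma^2I_d$ with probability at least $1-75\beta\ge1/2$. Hence $\operatorname{Cov}(Z_2)=2\,\E V_2\succeq\sigma^2I_d$, and Lemma~\ref{lem.lindeberg} gives
\begin{equation}
\label{eq.third}
\dc(T_1+Z_2,\,Z_1+Z_2)\le3\sigma^{-3}\sum_{i\in J_1}b_i.
\end{equation}
Adding \eqref{eq.first}, \eqref{eq.second} and \eqref{eq.third},
$$
\dc(S,Z)\le\Bigl(28\cdot\frac{125}8+150\Bigr)\beta=587.5\,\beta\le600\,\beta.\qedhere
$$
\end{proof}

\begin{thebibliography}{FSWW26}

\bibitem[Bal93]{Ball}
K.~Ball.
The reverse isoperimetric problem for Gaussian measure.
\emph{Discrete Comput. Geom.}, 10:411--420, 1993.

\bibitem[Ben03]{Bentkus03}
V.~Bentkus.
On the dependence of the Berry--Esseen bound on dimension.
\emph{J. Statist. Plann. Inference}, 113:385--402, 2003.

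\bibitem[Ben05]{Bentkus05}
V.~Bentkus.
A Lyapunov-type bound in $\R^d$.
\emph{Theory Probab. Appl.}, 49:311--323, 2005.

\bibitem[Ber41]{Berry}
A.~C. Berry.
The accuracy of the Gaussian approximation to the sum of independent variates.
\emph{Trans. Amer. Math. Soc.}, 49:122--136, 1941.

\bibitem[Bon20]{Bonis}
T.~Bonis.
Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem.
\emph{Probab. Theory Related Fields}, 178:827--860, 2020.

\bibitem[EM22]{EM}
A.~El Alaoui and A.~Montanari.
An information-theoretic view of stochastic localization.
\emph{IEEE Trans. Inform. Theory}, 68:7423--7426, 2022.

\bibitem[EMZ20]{EMZ}
R.~Eldan, D.~Mikulincer, and A.~Zhai.
The CLT in high dimensions: quantitative bounds via martingale embedding.
\emph{Ann. Probab.}, 48:2494--2524, 2020.

\bibitem[Ess45]{Esseen}
C.-G. Esseen.
Fourier analysis of distribution functions.
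\emph{Acta Math.}, 77:1--125, 1945.

\bibitem[FK22]{FK}
X.~Fang and Y.~Koike.
Sharp high-dimensional central limit theorems for log-concave distributions.
arXiv:2207.14536, 2022.

\bibitem[F\"ol85]{Follmer}
H.~F\"ollmer.
An entropy approach to the time reversal of diffusion processes.
In \emph{Stochastic Differential Systems}, Lecture Notes in Control and Inform. Sci. 69, pages 156--163. Springer, 1985.

\bibitem[FSWW26]{FSWW}
X.~Fang, Z.-Y. Su, J.~Wang, and X.~Wang.
Sharp fourth-moment Wasserstein CLT bounds.
arXiv:2610.35354, 2026.

\bibitem[G\"ot91]{Gotze}
F.~G\"otze.
On the rate of convergence in the multivariate CLT.
\emph{Ann. Probab.}, 19:724--739, 1991.

\bibitem[Leh13]{Lehec}
J.~Lehec.
Representation formula for the entropy and functional inequalities.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:885--899, 2013.

\bibitem[Lin26]{Ling}
Z.~Ling.
The multivariate Berry--Esseen theorem with an absolute constant.
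arXiv:2611.02195, 2026.

\bibitem[Nag76]{Nagaev}
S.~V. Nagaev.
An estimate of the remainder term in the multidimensional central limit theorem.
In \emph{Proceedings of the Third Japan--USSR Symposium on Probability Theory}, Lecture Notes in Math. 550, pages 419--438. Springer, 1976.

\bibitem[Naz03]{Nazarov}
F.~Nazarov.
On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure.
In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1807, pages 169--187. Springer, 2003.

\bibitem[Rai19]{Raic}
M.~Rai\v c.
A multivariate Berry--Esseen theorem with explicit constants.
\emph{Bernoulli}, 25:2824--2853, 2019.

\bibitem[RY99]{RY}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}.
Springer, third edition, 1999.

\bibitem[Zhi26]{Zhilova}
M.~Zhilova.
Sharp and explicit Berry--Esseen inequalities over convex sets.
arXiv:2611.13106, 2026.

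\end{thebibliography}

\end{document}
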